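# Clique-Based Separators for Covering and Domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal D$ be a family of weighted subsets of a point set $P$, and let $n=|P|+|\mathcal D|$. Clique-based separators yield fast exact algorithms when a solution uses few objects from each clique, a property that covering problems lack. We construct a clique-based separator that works for covers, and obtain the following results.

- If the incidence graph of $(P,\mathcal D)$ excludes a fixed induced minor, then a minimum-weight cover with at most $k$ sets can be found in $n^{O(\sqrt k\log^4k)}$ time. This includes Set Cover and Hitting Set for pseudo-disks, and covering by balls in minor-free graphs.
- Weighted Dominating Set in pseudo-disk graphs can be solved in $2^{O(\sqrt n\log^5n)}$ time. This proves a conjecture that De Berg and Kisfaludi-Bak stated for disk graphs.
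- The same bound holds for weighted Connected Dominating Set and node-weighted Steiner Tree in pseudo-disk graphs.

The algorithms are deterministic and need no geometric representation.

## 1 Introduction

The Planar Separator Theorem [12] is the basis of $2^{O(\sqrt n)}$ algorithms for many problems on planar graphs. Geometric intersection graphs can be dense, so they need a different kind of separator. De Berg *et al.* [2] introduced separators that consist of few cliques, and used them to solve Dominating Set and other problems in $2^{O(\sqrt n)}$ time for similarly sized fat objects in the plane. De Berg, Kisfaludi-Bak, Monemizadeh and Theocharous [4] constructed such separators for non-fat objects, including pseudo-disks. Their key idea is to represent a clique by a point that stabs it, and to get the structure needed for separation from a planar support. This gives subexponential algorithms for Independent Set, Feedback Vertex Set and $q$-Coloring.

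These three problems interact with a clique in polynomially many ways. Domination does not: when object sizes vary, an optimal solution may contain any subset of a clique. De Berg and Kisfaludi-Bak [3] showed that Dominating Set on convex fat objects in the plane is as hard as on general graphs. They conjectured that disk graphs nevertheless admit a $2^{\tilde O(\sqrt n)}$ algorithm for weighted Dominating Set. They also asked about node-weighted Steiner Tree in unit-disk graphs.

The closest earlier result is due to Marx and Pilipczuk [14]. They solve covering problems for disks, and for balls in planar graphs, in $n^{O(\sqrt k)}$ time, where $k$ is the solution size. It appears that their framework can also handle domination for ordinary disks with given coordinates. However, it relies on Voronoi diagrams in a known planar metric, which are not available for pseudo-disks or for abstract graphs. For domination in pseudo-disk graphs there are approximation algorithms [1, 16], but we know of no exact algorithm running in $2^{O(n^{1-\varepsilon})}$ or $n^{O(k^{1-\varepsilon})}$ time for any $\varepsilon>0$.

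We obtain the square-root bound from a purely combinatorial condition. The *incidence graph* $\mathcal G$ of a set system $(P,\mathcal D)$ has node set $P\cup\mathcal D$ and an arc $pD$ whenever $p\in D$. A *cover* is a subfamily of $\mathcal D$ whose union is $P$. Weights are non-negative. We consider three kinds of set systems.

*Pseudo-disk systems.* A family of regions bounded by Jordan curves is a family of pseudo-disks if any two boundaries meet at most twice. Take two such families $\mathcal R$ and $\mathcal B$, in general position. The points of the system are the members of $\mathcal R$, and each member of $\mathcal B$ defines the set of those it intersects. If one family consists of tiny disks, we get geometric Set Cover or Hitting Set. If $\mathcal R$ is a slightly enlarged copy of $\mathcal B$, we get Dominating Set. Ordinary disks can be put in general position by slightly increasing their radii.

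*Ball systems.* The points are nodes of a graph with positive arc lengths, and the sets are balls of arbitrary radii.

*Systems excluding an induced minor.* An *induced minor* is obtained by deleting nodes and contracting arcs. A system *excludes* $H$ if $H$ is not an induced minor of its incidence graph.

**Our results: a separator theorem for covers.** For a point $p$, let $C_p$ be the family of sets containing $p$; this is a clique in the intersection graph of $\mathcal D$. For $Y\subseteq P$, let $C(Y):=\bigcup_{p\in Y}C_p$. A *cover separator* is a tuple $\mathcal S=(W;Y_1,\dots,Y_r)$ with $r\ge1$, $W\subseteq\mathcal D$ and $Y_i\subseteq P$. We call $W$ its *wall*, and we call the sets in
$$Z:=C(Y_1)\cap\dots\cap C(Y_r)$$
*banned*. Its *size* is $|W|+\sum_i(|Y_i|+1)$, so there are $n^{O(s)}$ separators of size at most $s$.

The graph $\mathcal G-\mathcal S$ is obtained by deleting the wall, the points it covers, and the banned sets. We call $\mathcal S$ a *$\beta$-balanced separator for a cover $X$* if $W\subseteq X$, no set of $X$ is banned, and each component of $\mathcal G-\mathcal S$ contains at most $\beta|X|$ sets of $X$.

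In Section 2 we show that pseudo-disk systems, and ball systems in minor-free graphs, exclude a fixed graph. In Section 3 we show that in a system excluding a fixed graph, every cover with $k$ sets has a balanced separator of size $O(\sqrt k\log^4k)$. This is tight up to the logarithmic factor: take the nodes of a $\sqrt k\times\sqrt k$ grid as the sets and its arcs as the points.

The banned sets lie in few stabbed cliques, as in [4]. The difference is that we never guess which members of these cliques the cover uses. Intersecting several unions of cliques eliminates all of them.

Our proof uses the flow method of Biswal, Lee and Rao [5] and Matoušek [15], in the form that Korhonen and Lokshtanov [11] developed for induced minors. It also uses the random partition of Călinescu, Karloff and Rabani [7]. The new ingredient is an equilibrium flow that puts little load on every set of the cover, so that a heavy load certifies that a set is unused.

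Filtser, Karol, Le and Lehner [8] recently showed that induced-minor-free graphs have separators consisting of $O(\sqrt{n\log n})$ stars. Their stars are unrelated to the solution, and their algorithms for domination are approximate.

**Applications.** In Section 4 we derive the algorithms listed in the abstract. They enumerate all small separators, so our existence proof does not need to be efficient.

## 2 Pseudo-disks and balls

Let $K_h^{(i)}$ denote the complete graph $K_h$ with every arc subdivided $i$ times. A *support* for a subfamily $\mathcal D'\subseteq\mathcal D$ is a graph on $\mathcal D'$ in which every non-empty family $C_p\cap\mathcal D'$ induces a connected subgraph.

**Lemma 1.** *Let $h\ge3$. If every subfamily of $\mathcal D$ has a $K_h$-minor-free support, then the system excludes $K_h^{(2)}$.*

*Proof.* Suppose $K_h^{(2)}$ is an induced minor of $\mathcal G$. Its nodes $a$ then correspond to disjoint connected node sets $B_a$, and two of these are joined by an arc exactly when the corresponding nodes are adjacent. Let $\mathcal D'$ consist of the sets that occur in some $B_a$, and take a support for $\mathcal D'$. Let $B_a^+$ consist of the sets of $\mathcal D'$ that lie in $B_a$ or contain a point of $B_a$.

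Since $B_a$ is connected in $\mathcal G$, the family $B_a^+$ is connected in the support. It is contained in the union of $B_a$ and the sets $B_b$ with $b$ adjacent to $a$. If $a$ and $b$ are adjacent, then $B_a^+$ and $B_b^+$ intersect.

It follows that the families $B_u^+$ of the $h$ original nodes are non-empty and pairwise disjoint. Consider a subdivided arc $u,a,b,v$. The family $B_a^+\cup B_b^+$ is connected and meets both $B_u^+$ and $B_v^+$. Hence it contains a path between them whose interior lies in $(B_a\cup B_b)\setminus(B_u^+\cup B_v^+)$. These interiors are disjoint from each other and from $B_w^+$ for every original node $w$. So the support has a $K_h$-minor. ∎

**Theorem 2.** *Pseudo-disk systems exclude $K_5^{(2)}$. Ball systems in $K_h$-minor-free graphs, with $h\ge3$, exclude $K_h^{(2)}$.*

*Proof.* Raman and Ray [16] proved the following for any two families $\mathcal R,\mathcal B$ of non-piercing regions in general position, and in particular for two families of pseudo-disks. There is a planar graph on $\mathcal B$ in which the members meeting any given member of $\mathcal R$ induce a connected subgraph. This applies to every subfamily of $\mathcal B$, so Lemma 1 gives the first claim.

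For balls we use the standard Voronoi construction; see Browne and Chang [6] for supports of ball systems. We may assume the graph is connected. Given a subfamily of balls $D$ with centers $c_D$ and radii $r_D$, assign each node $v$ to the ball minimizing $\operatorname{dist}(v,c_D)-r_D$, breaking ties by a fixed order. If $v$ is assigned to $D$, then so is every shortest path from $v$ to $c_D$. Hence each cell is connected. Contract the cells, and attach each ball with an empty cell as a leaf to the ball that received its center. The resulting graph is $K_h$-minor-free.

Let $p\in D$, and let $v$ be a node on a shortest path from $p$ to $c_D$. If $v$ is assigned to $D'$, then
$$\operatorname{dist}(p,c_{D'})-r_{D'}\le \operatorname{dist}(p,v)+\operatorname{dist}(v,c_D)-r_D\le0 .$$
So $D$ is connected to the ball that received $p$ through balls containing $p$. The graph is therefore a support, and Lemma 1 applies. ∎

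## 3 Separators for covers

Every graph with at most $h$ nodes is an induced minor of $K_h^{(1)}$. We may therefore assume that our system excludes $K_h^{(1)}$ for a fixed $h\ge3$. Hidden constants depend only on $h$.

**Observation 3.** *The system and its dual have VC-dimension less than $h$.*

Indeed, $h$ shattered points, together with one set cutting out each pair, would induce a copy of $K_h^{(1)}$. The dual case is symmetric.

Fix a cover $X$ with $k$ sets, and let $m:=3\binom h2$ be the number of arcs of $K_h^{(2)}$. If $k<4m$, then $(X;\emptyset)$ is a separator of constant size, so assume $k\ge4m$. Define
$$\theta:=\frac1{\sqrt k},\qquad \Delta:=\frac1{6m^2},\qquad \beta:=1-\frac1{8m},\qquad \Lambda:=c_0\log k,$$
where the constant $c_0\ge2$ is chosen at the end.

The construction has four steps. First, we use a flow between the sets of $X$ to assign lengths to the nodes of $\mathcal G$. Next, we show that many pairs of sets are far apart. We then cut the graph at random into pieces of small diameter. Finally, we encode the cut as a cover separator.

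**Step 1: Finding an equilibrium flow.** A *route* for an ordered pair $(s,t)$ of distinct sets of $X$ is either a simple path from $s$ to $t$ in $\mathcal G$, or the symbol $\bot$, which has no nodes. A *routing* assigns to every such pair a probability distribution over its routes.

A routing defines a random route $Q$. Choose $s,t\in X$ uniformly and independently. If $s=t$, let $Q=\bot$, and otherwise draw $Q$ from the distribution for $(s,t)$. For a node $v$ and a set $D\in\mathcal D$, define
$$f(v):=\Pr[v\in Q],\qquad g(D):=\sum_{p\in D}f(p).$$
We call $g(D)$ the *load* of $D$. Each set of the cover charges a *toll*
$$z(D):=\theta+\max\{0,\ \Lambda g(D)/\theta-1\}\qquad(D\in X).$$
The *length* of a node is
$$\ell(p):=\sum_{D\in X\cap C_p}z(D)\quad(p\in P),\qquad\qquad \ell(D):=\max\{0,\ g(D)-\theta\}\quad(D\in\mathcal D).$$
Since $X$ is a cover, every point has length at least $\theta$. The length of a path is the sum of the lengths of all its nodes, and $\operatorname{dist}$ denotes the resulting distance.

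The *price* of a path is its length, and the price of $\bot$ is $\Delta$. A routing is an *equilibrium* if every pair uses only routes of minimum price.

An equilibrium exists by Kakutani's theorem [10]: a correspondence from a non-empty compact convex subset of $\mathbb R^d$ to itself, with closed graph and non-empty convex values, has a fixed point. The routings form a product of simplices. Map each routing to the set of routings that use only its minimum-price routes. The values are non-empty and convex, and the graph is closed because prices are continuous. From now on we fix an equilibrium.

**Lemma 4.** *The equilibrium has the following properties.*

1. *$\sum_v f(v)\ell(v)\le\Delta$, and $\sum_{p\in P}f(p)\le\Delta/\theta$, and $\sum_{D\in\mathcal D}f(D)\le2\Delta/\theta$.*
2. *Every $D\in X$ has $g(D)\le2\theta/\Lambda$ and $\ell(D)=0$.*
3. *$\sum_{D\in X}z(D)\le2\Lambda\sqrt k$.*
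4. *All lengths and loads are at most $2k$.*

*Proof.* (1) A path that is used has length at most $\Delta$, and the first sum is the expected length of $Q$. The second bound follows from $\ell(p)\ge\theta$. The third holds because a path between distinct sets contains at most twice as many sets as points.

(2) Suppose $g(D)>2\theta/\Lambda$. Then $z(D)>1>\Delta$, so no used path contains a point of $D$. This gives $g(D)=0$, a contradiction. Since $\Lambda\ge2$, we also get $\ell(D)=0$.

(3) If $z(D)>\theta$, then $\Lambda g(D)/\theta>1$. Hence
$$\sum_{D\in X}z(D)\le k\theta+\frac\Lambda\theta\sum_{D\in X}z(D)g(D)=k\theta+\frac\Lambda\theta\sum_{p\in P}f(p)\ell(p)\le2\Lambda\sqrt k .$$

(4) By (2) every toll is at most $2$, and by (1) every load is at most $\sqrt k$. ∎

**Step 2: Showing that many pairs are far apart.** Two node sets *touch* if they share a node or are joined by an arc. The next proof follows the random embedding argument of Korhonen and Lokshtanov [11].

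**Lemma 5.** *If the sets in $X'\subseteq X$ have pairwise distances less than $\Delta$, then $|X'|\le\beta k$.*

*Proof.* Every path used as a route has at least one arc. So if two such paths touch, then a point on one of them belongs to a set on the other. By Lemma 4(1), two independent copies of $Q$ touch with probability at most
$$2\sum_{D\in\mathcal D}f(D)g(D)\le2\sum_{D\in\mathcal D}f(D)\big(\ell(D)+\theta\big)\le6\Delta=\frac1{m^2}.$$

We claim that $\Pr[Q=\bot]>1/(2m)$. Suppose not. Map the nodes of $K_h^{(2)}$ to uniform independent members of $X$. Orient each arc arbitrarily, and independently draw a route between the images of its ends, taking $\bot$ if the images coincide. Each route is distributed as $Q$, and the routes of two arcs without a common end are independent. Since $m/(2m)+\binom m2/m^2<1$, there is an outcome in which all routes are paths and the routes of arcs without a common end do not touch.

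For an original node $u$ of $K_h^{(2)}$, let $B_u$ be the union of the routes of its incident arcs. These node sets are connected and pairwise non-touching. Consider a subdivided arc $u,a,b,v$. The route of $ab$ has a subpath from $B_u$ to $B_v$ whose interior avoids both. This interior is non-empty. It touches no $B_w$ with $w\ne u,v$, and no interior chosen for another subdivided arc. Contracting the sets $B_u$ and the interiors, and deleting all other nodes, gives $K_h^{(1)}$. This contradiction proves the claim.

We have $\Pr[s=t]=1/k\le1/(4m)$. A pair of distinct sets uses $\bot$ only if their distance is at least $\Delta$. So more than $k^2/(4m)$ ordered pairs of distinct sets have distance at least $\Delta$. Hence $|X'|^2\le(1-\frac1{4m})k^2\le\beta^2k^2$. ∎

**Step 3: Cutting the graph.** We use the random partition of [7], adapted to node lengths. Choose $R$ uniformly from $[0,\Delta/2)$, and independently choose a uniformly random order of $X$. A set $s\in X$ *reaches* a node $v$ if $\operatorname{dist}(s,v)-\ell(v)\le R$. The first set that reaches $v$, if any, is the *owner* of $v$. A node $v$ with owner $s$ is *cut* if $\operatorname{dist}(s,v)>R$. Let $S$ be the set of cut nodes. A node of length zero is never cut, so $S\cap X=\emptyset$.

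**Lemma 6.** *Let $\gamma:=2(1+\ln k)/\Delta$.*

1. *Every component of $\mathcal G-S$ contains at most $\beta k$ sets of $X$.*
2. *For every node $u$ and every $\lambda>0$, the probability that some neighbor of $u$ of length at most $\lambda$ is cut is at most $\gamma(\ell(u)+2\lambda)$.*

*Proof.* (1) If an uncut node has owner $s$, then $s$ reaches all its neighbors. So an uncut neighbor has an owner that is not later than $s$, and by symmetry this owner is $s$. Every set of $X$ reaches itself and thus has an owner. Hence all sets of $X$ in one component have the same owner, and their pairwise distances are at most $2R<\Delta$. Now apply Lemma 5.

(2) Let $A$ be the set of neighbors of $u$ of length at most $\lambda$, and assume $A\neq\emptyset$. For each $s\in X$ in the same component of $\mathcal G$ as $u$, let
$$a_s:=\min_{v\in A}\big(\operatorname{dist}(s,v)-\ell(v)\big),\qquad b_s:=\max_{v\in A}\operatorname{dist}(s,v).$$
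Walking through $u$ shows that $b_s-a_s\le\ell(u)+2\lambda$. Number these sets $s_1,s_2,\dots$ by non-decreasing $a_s$.

Suppose a node of $A$ is cut, and let $s_j$ be the first set in the random order with $a_{s_j}\le R$. Then $R<b_{s_j}$, since otherwise $s_j$ owns all of $A$ and no node of $A$ is cut. Moreover, $s_j$ precedes $s_1,\dots,s_{j-1}$ in the random order. For fixed $j$, these two conditions hold with probability at most
$$\frac{\ell(u)+2\lambda}{\Delta/2}\cdot\frac1j .$$
Summing over $j$ gives the bound. ∎

**Step 4: Turning the cut into a cover separator.** The cut may be very large. We will cover its points with a small wall and ban all its sets. We first do both fractionally. With the convention $1/\min\emptyset=0$, define
$$x(D):=\frac{z(D)}{\min\{\ell(p):p\in D\cap S\}}\quad(D\in X),\qquad\quad \mu(p):=\frac{f(p)}{\min\{g(D):D\in C_p\cap S\}}\quad(p\in P).$$
A cut set has positive length, so its load exceeds $\theta$. Thus both minima lie in $[\theta,2k]$ whenever they exist. For $A\subseteq P$, write $\mu(A):=\sum_{p\in A}\mu(p)$.

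**Lemma 7.** *There is an outcome of Step 3 with the following properties.*

1. *Every cut point $p$ has $\sum_{D\in X\cap C_p}x(D)\ge1$.*
2. *Every cut set $D$ has $\mu(D)\ge1$, and every $D\in X$ has $\mu(D)\le2/\Lambda$.*
3. *$\sum_{D\in X}x(D)=O(\Lambda\sqrt k\log^2k)$ and $\mu(P)=O(\sqrt k\log^2k)$, where the hidden constants do not depend on $c_0$.*

*Proof.* The first two properties hold for every outcome. If $p$ is cut, then $x(D)\ge z(D)/\ell(p)$ for all $D\in X\cap C_p$, and these lower bounds sum to $1$. If $D$ is cut, then $\mu(p)\ge f(p)/g(D)$ for all $p\in D$, and these also sum to $1$. For $D\in X$, Lemma 4(2) gives $\mu(D)\le g(D)/\theta\le2/\Lambda$.

For the third property, let $\mathcal L:=\{2^i\theta:0\le i\le\lceil\log_2(2k/\theta)\rceil\}$, so that $|\mathcal L|=O(\log k)$. Any random variable $L$ with values in $[\theta,2k]\cup\{\infty\}$ satisfies
$$\mathbb E[1/L]\le\sum_{\lambda\in\mathcal L}\frac2\lambda\Pr[L\le\lambda].$$
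We apply this to the two minima.

A set $D\in X$ has length zero, so Lemma 6(2) gives $\mathbb E[x(D)]\le4\gamma|\mathcal L|\,z(D)$. By Lemma 4(3), the expectation of $\sum_{D\in X} x(D)$ is $O(\Lambda\sqrt k\log^2k)$.

A set of load at most $\lambda$ has length at most $\lambda$, so Lemma 6(2) also gives
$$\mathbb E[\mu(p)]\le f(p)\sum_{\lambda\in\mathcal L}\frac{2\gamma}\lambda\big(\ell(p)+2\lambda\big)\le4\gamma f(p)\Big(\frac{\ell(p)}\theta+|\mathcal L|\Big).$$
By Lemma 4(1), we get $\mathbb E[\mu(P)]\le4\gamma\Delta(1+|\mathcal L|)/\theta=O(\sqrt k\log^2k)$.

By Markov's inequality, some outcome is within three times both bounds. ∎

Fix such an outcome. It remains to round $x$ and $\mu$.

**Lemma 8.** *For a suitable constant $c_0$ there is a cover separator of size $O(\sqrt k\log^4k)$ whose wall is contained in $X$ and covers all cut points, and which bans all cut sets and no set of $X$.*

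*Proof.* By Observation 3 and Sauer's lemma [17], there are at most $(k+1)^h$ distinct families $C_p\cap X$. So it suffices to cover at most $(k+1)^h$ representatives of the cut points. Lovász [13] showed that a fractional cover of $N$ points can be rounded to a cover that is at most $1+\ln N$ times larger. Applying this to $x$ gives a wall $W\subseteq X$ with $|W|=O(\Lambda\sqrt k\log^3k)$.

If no set is cut, take $r=1$ and $Y_1=\emptyset$. Otherwise $\mu(P)\ge1$, and we sample points from the distribution $\mu/\mu(P)$. The $\varepsilon$-net theorem [9] states that, when the VC-dimension is bounded, $O(\frac1\varepsilon\log\frac2\varepsilon)$ independent samples hit all sets of probability at least $\varepsilon$, with probability at least $3/4$.

Take $\varepsilon=1/\mu(P)$. By Lemma 7, a sample $Y$ of at most $c_1\mu(P)\log k$ points then hits all cut sets with probability at least $3/4$. The constant $c_1\ge1$ does not depend on $c_0$, so we may choose $c_0:=8c_1$. A fixed set $D\in X$ is hit with probability at most
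$$c_1\mu(D)\log k\le\frac{2c_1\log k}\Lambda=\frac14 .$$
By Markov's inequality, for every $X'\subseteq X$ there is a sample that hits all cut sets and at most half of $X'$.

Choose $Y_1,Y_2,\dots$ in this way, each time letting $X'$ consist of the sets of $X$ hit by all previous samples. After $r=\lfloor\log_2k\rfloor+1$ rounds no such set remains. The total size of the samples is $O(\mu(P)\log^2k)=O(\sqrt k\log^4k)$. ∎

For the separator $\mathcal S$ of Lemma 8, the graph $\mathcal G-\mathcal S$ is a subgraph of $\mathcal G-S$. Lemma 6(1) therefore gives our separator theorem.

**Theorem 9.** *For every graph $H$ there are constants $c$ and $\beta<1$ with the following property. In a set system that excludes $H$, every cover with $k\ge1$ sets has a $\beta$-balanced separator of size at most $s(k):=c\sqrt k\log_2^4(2k)$.*

## 4 Applications

Both algorithms below replace a budget $k$ by $\lfloor\beta k\rfloor$ when they recurse. The recursion depth is $O(\log k)$, and the values of $s$ along a branch sum to $O(s(k))$. An empty cover has the trivial separator $(\emptyset;\emptyset)$. In the running times we assume $k\ge2$.

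**Covering and domination.**

**Theorem 10.** *Fix a graph $H$. In a set system that excludes $H$, a minimum-weight cover with at most $k$ sets can be computed in $n^{O(\sqrt k\log^4k)}$ time.*

*Proof.* For each $j\le k$ we compute a lightest cover with at most $j$ sets, if one exists. For $k=0$ we only test the empty cover. Otherwise we try every cover separator $\mathcal S$ of size at most $s(k)$, and recurse with budget $\lfloor\beta k\rfloor$ on each component of $\mathcal G-\mathcal S$. The components are induced subgraphs, so they exclude $H$. We combine the wall with one cover per component, using a knapsack dynamic program over the number of sets. Every combination is a cover.

Let $X$ be an optimal cover with at most $j$ sets, and let $\mathcal S$ be its separator from Theorem 9. A point of $\mathcal G-\mathcal S$ lies in a set of $X$ that is neither banned nor in the wall, so this set is in the same component as the point. Hence $X$ restricts to a cover of each component with at most $\lfloor\beta k\rfloor$ sets. By induction, the algorithm finds a cover that is at least as light as $X$.

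The running time satisfies $T(k)\le n^{O(s(k))}\,T(\lfloor\beta k\rfloor)$, which gives $T(k)=n^{O(s(k))}$. ∎

The algorithm uses only the incidence graph. Together with Theorem 2 we obtain the following.

**Corollary 11.** *The bound of Theorem 10 holds for weighted Set Cover and Hitting Set with pseudo-disks, for weighted Dominating Set in pseudo-disk graphs, and for weighted covering by balls in $K_h$-minor-free graphs for fixed $h$. In particular, weighted Dominating Set in disk graphs and pseudo-disk graphs can be solved in $2^{O(\sqrt n\log^5n)}$ time.*

**Connectivity problems.** Adjacent nodes of a solution may end up on different sides of a cover separator. A small enlargement of the wall makes all such arcs redundant.

**Theorem 12.** *Let $\Gamma=(V,E)$ be a node-weighted pseudo-disk graph with $n$ nodes. A minimum-weight connected dominating set with at most $k$ nodes can be computed in $n^{O(\sqrt k\log^4k)}$ time. A minimum-weight Steiner tree can be computed in $2^{O(\sqrt n\log^5n)}$ time.*

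*Proof.* Both problems ask for a lightest connected node set that dominates a given set $T\subseteq V$. For Steiner Tree, let $T$ be the terminals, give them weight zero, and add them at the end.

For each node $v$, create a point $p_v$ and a set $D_v:=\{p_u:u\in N[v]\}$ with the weight of $v$, where $N[v]$ is the closed neighborhood. For each $v\notin T$, add a *dummy set* $\{p_v\}$ of weight zero. A dummy set can be added to a support as a leaf or an isolated node, so Lemma 1 still applies. Write $V(X):=\{v:D_v\in X\}$. We seek a lightest cover $X$ with at most $k$ sets such that $\Gamma[V(X)]$ is non-empty and connected. For Steiner Tree we take $k=n$.

*The algorithm.* Each recursive call also receives a *boundary* $B\subseteq V$, which consists of the nodes selected by its ancestors. A cover $X'$ of its instance *realizes* a partition $\pi$ of $B$ if every component of $\Gamma[B\cup V(X')]$ meets $B$, and every block of $\pi$ lies in one component. For each $\pi$ and $j$, the call records the lightest cover it finds that realizes $\pi$ with at most $j$ sets. Initially we try each node $v$, set $B=\{v\}$, and delete $D_v$ and its points.

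Let $b:=1+3\sum_i s(k_i)=O(s(k))$, where the $k_i$ are the positive budgets along a branch. A call with budget zero tests the empty cover. A call with budget $k'>0$ tries every separator of size at most $s(k')$. It also tries every way of adding non-dummy sets to the wall $W$ such that $B':=B\cup V(W)$ has at most $b$ nodes. It then recurses on the components, with boundary $B'$.

To combine the results, choose one recorded cover per component. Take the join, that is, the finest common coarsening, of their partitions and the partition of $\Gamma[B']$ into components. Suppose every block of the join meets $B$, and every block of $\pi$ lies in a block of the join. Then the chosen covers together with $W$ realize $\pi$. We find the best such choice by processing the components one at a time, storing the current join and the number of sets.

Along a branch, the separators and the added sets have total size $O(s(k))$. A boundary has at most $n^b$ partitions. The running time is therefore $n^{O(s(k))}$.

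*Optimality.* Fix an optimal cover $X$ that contains dummy sets only for undominated nodes, and start from a node of $V(X)$. In each call, let $X'$ be the restriction of $X$ to the current instance, and take its separator from Theorem 9. Enlarge the wall as follows. As long as there are adjacent nodes $u,v\in V(X')\setminus B'$ with neighbors in different components of $\Gamma[B']$, add $D_u$ and $D_v$ to the wall and update $B'$. The result is still a balanced separator for $X'$.

Each enlargement adds two nodes and decreases the number of components of $\Gamma[B']$. Each node of an original wall increases that number by at most one. So the boundary never exceeds $b$ nodes, and the algorithm tries this wall.

Now let $u,v\in V(X')$ be adjacent nodes whose sets lie in different components after the separator is removed. The points $p_u$ and $p_v$ lie in both sets, so they have been deleted by this wall or an earlier one. They were not deleted by dummy sets, because $u$ and $v$ are dominated. Hence both $u$ and $v$ have neighbors in $B'$. Since the enlargement has stopped, these neighbors lie in one component of $\Gamma[B']$. The arc $uv$ is thus redundant for connectivity.

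It follows that $\Gamma[B\cup V(X')]$ has the same components as the union of $\Gamma[B']$ and the graphs $\Gamma[B'\cup V(X'\cap C)]$, where $C$ ranges over the recursive instances. In particular, each $X'\cap C$ realizes the partition of $B'$ given by its own graph, and the join of these partitions describes the connectivity of $B'$ in $\Gamma[B\cup V(X')]$. By induction on the budget, each call records a cover that is no larger and no heavier than $X'$, and that realizes the partition of $B$ induced by $X'$. At the top level this is an optimal solution. ∎

## 5 Concluding Remarks

We showed that separators built from stabbed cliques can be used for exact covering and domination. The only structure required is an excluded induced minor in the incidence graph. We leave the following questions open.

- **Removing the logarithmic factors.** For planar metrics the running time is $n^{O(\sqrt k)}$ [14]. Does every cover have a balanced separator of size $O(\sqrt k)$? We lose logarithms in the random partition, in summing over length scales, and in rounding.
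- **Partial covers.** If at most $u$ points may stay uncovered, dummy sets give our bound with $k+u$ in place of $k$. Can the dependence on $u$ be avoided? Our proof needs every point to have length at least $\theta$, and uncovered points do not.

## References

1. B. Aronov, A. Donakonda, E. Ezra, and R. Pinchasi. On pseudo-disk hypergraphs. *Comput. Geom.* 92, 2021.
2. M. de Berg, H. L. Bodlaender, S. Kisfaludi-Bak, D. Marx, and T. C. van der Zanden. A framework for Exponential-Time-Hypothesis-tight algorithms and lower bounds in geometric intersection graphs. *SIAM J. Comput.* 49, 2020.
3. M. de Berg and S. Kisfaludi-Bak. Lower bounds for dominating set in ball graphs and for weighted dominating set in unit-ball graphs. In *Treewidth, Kernels, and Algorithms*, LNCS 12160, 2020. arXiv:2601.08425.
4. M. de Berg, S. Kisfaludi-Bak, M. Monemizadeh, and L. Theocharous. Clique-based separators for geometric intersection graphs. arXiv:2109.09874, 2021.
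5. P. Biswal, J. R. Lee, and S. Rao. Eigenvalue bounds, spectral partitioning, and metrical deformations via flows. *J. ACM* 57, 2010.
6. R. Browne and H.-C. Chang. Single-criteria metric $r$-dominating set problem via minor-preserving support. arXiv:2604.00219, 2026.
7. G. Călinescu, H. Karloff, and Y. Rabani. Approximation algorithms for the 0-extension problem. *SIAM J. Comput.* 34, 2005.
8. A. Filtser, N. Karol, H. Le, and F. Lehner. Induced-minor-free graphs admit a star-based separator of size $\tilde O(\sqrt n)$. arXiv:2611.11513, 2026.
9. D. Haussler and E. Welzl. $\varepsilon$-nets and simplex range queries. *Discrete Comput. Geom.* 2, 1987.
10. S. Kakutani. A generalization of Brouwer's fixed point theorem. *Duke Math. J.* 8, 1941.
11. T. Korhonen and D. Lokshtanov. Induced-minor-free graphs: separators, subexponential algorithms, and improved hardness results. In *Proc. SODA*, 2024.
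12. R. J. Lipton and R. E. Tarjan. A separator theorem for planar graphs. *SIAM J. Appl. Math.* 36, 1979.
13. L. Lovász. On the ratio of optimal integral and fractional covers. *Discrete Math.* 13, 1975.
14. D. Marx and Mi. Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. *ACM Trans. Algorithms* 18, 2022.
15. J. Matoušek. Near-optimal separators in string graphs. *Combin. Probab. Comput.* 23, 2014.
16. R. Raman and S. Ray. Constructing planar support for non-piercing regions. *Discrete Comput. Geom.* 64, 2020.
17. N. Sauer. On the density of families of sets. *J. Combin. Theory Ser. A* 13, 1972.
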